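\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\klinf}{\mathrm{KL}_{\inf}}
\newcommand{\Ph}{\widehat P}
\newcommand{\Xb}{\bar X}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{On the optimal effective width of confidence sequences\\ for bounded means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective width of a confidence sequence (CS) at sample size $n$ is the smallest width that it reaches in expected time at most $n$. For the mean of a distribution $P$ on $[0,1]$, Shekhar and Ramdas showed that a betting CS attains an information lower bound up to a constant factor and a $\log n$ term, and asked whether this gap can be closed. We give a nonasymptotic answer. Let $\Delta(P,r)$ be the length of the interval of means of distributions within KL divergence $r$ of $P$.
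\textbf{(i)} No level-$(1-\alpha)$ CS has effective width below $(1-o(1))\Delta(P,\log(1/\alpha)/n)$ as $\alpha\to0$, uniformly in $P$ and $n$.
\textbf{(ii)} We characterize the nondecreasing $f$ for which one CS achieves $\Delta(P,f(n)/n)$ for all $P$ and $n$. Up to an additive constant and a factor $1-\Theta(\alpha)$ in $f$, the condition is $\int\sqrt{f(t)}e^{-f(t)}dt/t\le\alpha$, and betting achieves every such $f$.
\textbf{(iii)} At fixed $\alpha$, the best limiting effective width is $2\sigma\sqrt{2(1-\alpha)\log\log n/n}$, where $\sigma^2$ is the variance, and it can be beaten only on a null set of means.
Thus the constant factor can be removed, while the logarithmic term can be reduced exactly as far as an integral test allows.
\end{abstract}

\section{Introduction}

We study how fast a confidence sequence (CS) for a bounded mean can shrink. Let $X_1,X_2,\ldots$ be i.i.d.\ from an unknown distribution $P$ on $[0,1]$ with mean $\mu$ and variance $\sigma^2$. A level-$(1-\alpha)$ CS is a sequence of closed, possibly empty, intervals $C_t$ with $\Prob(\forall t:\mu\in C_t)\ge1-\alpha$ for every $P$. The interval $C_t$ is computed from $X_1,\ldots,X_t$ and an optional independent random seed. Passing to closed convex hulls shows that other sets need not be considered. \citet{SR} evaluate a CS by its \emph{effective width}
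\[
w_e(n,P)=\inf\{w>0:\E_PT_w\le n\},\qquad T_w=\inf\{t\ge1:|C_t|\le w\}.
\]

Their benchmark comes from a Kullback--Leibler (KL) ball. The means of the distributions $Q$ on $[0,1]$ with $\KL(P,Q)\le r$ form an interval $[m_-(P,r),m_+(P,r)]$. Put
\[
R(P,r)=\max\{\mu-m_-,\,m_+-\mu\},\qquad \Delta(P,r)=m_+-m_-\le2R(P,r),\qquad L=\log(1/\alpha).
\]
Their Proposition~5.4 gives $w_e\ge R(P,a/n)$ for every CS, where $a\sim L$ as $\alpha\to0$. Their Theorem~5.6 concerns the betting CS of \citet{WSR} with a mixture strategy. For $P$ supported on a closed subinterval of $(0,1)$, it gives
\begin{equation}\label{eq:old}
w_e(n,P)\le2R\Big(P,\frac{2L+4\log n+C_P}{n}\Big).
\end{equation}
They prove similar bounds for fixed-sample confidence intervals (CIs), and leave open whether the gaps can be closed.

For CIs much is now known. \citet{DBJ} identified $\Delta$ as the optimal width in the large-deviation limit, and \citet{Ma,Mb} removed the $\log n$ from the critical value and proved efficiency in three asymptotic regimes. For CSs, priors concentrated near the zero bet give iterated-logarithm behavior \citep{OJ,AR}, and $\klinf$ obeys a law of the iterated logarithm \citep{RR}. The closest work is \citet{O}. He finds the leading term of the expected rejection time of mixture tests as $\alpha\to0$, shows that it is minimax among tests of a single mean, and inverts the tests to obtain a formula for $\E T_w$. This replaces $\log n$ in \eqref{eq:old} by an iterated logarithm. Those results concern leading terms. We look for the best nonasymptotic numerator in \eqref{eq:old}, over all CSs.

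\paragraph{Overview of results.} Proposition~\ref{prop:instance} raises the lower bound from $R$ to essentially the whole length $\Delta(P,L/n)$. In the other direction, Corollary~\ref{cor:explicit} gives one betting CS with
\[
w_e(n,P)\le\Delta\Big(P,\frac{\Lambda_n+2\log\Lambda_n+17}{n-2}\Big),\qquad\Lambda_n=\log\frac{3+\log n}{\alpha},
\]
for every $P$, every $\alpha$ and every $n\ge3$.

One would like to replace this numerator by $L+O(1)$. Our main results, Theorems~\ref{thm:converse} and~\ref{thm:upper}, show that this is impossible and say what is possible instead. Up to an additive constant and a factor $1-\Theta(\alpha)$, a numerator $f(n)$ is achievable if and only if
\[
\int_{f(1)}^\infty\sqrt{f(t)}\,e^{-f(t)}\,\frac{dt}{t}\le\alpha .
\]
For example, if $\alpha\log\log N\le1$, the best constant numerator over a horizon $N$ is
\[
\Lambda+\tfrac12\log\Lambda+O(1),\qquad\Lambda=\log\frac{\log(N/L)}{\alpha},
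\]
with a universal $O(1)$ (Corollary~\ref{cor:horizon}). Our lower bounds cover randomized CSs that need only be valid for i.i.d.\ data. The betting CS that matches them remains valid whenever the conditional mean is constant.

\paragraph{Outline of the paper.} Section~\ref{sec:prelim} fixes notation and defines the betting CS. Section~\ref{sec:lower} contains the lower bounds and Section~\ref{sec:upper} the upper bounds. Section~\ref{sec:disc} treats the limiting effective width and fixed sample sizes. Complete proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Information projections}
Let $\Ph_t$ and $\Xb_t$ be the empirical distribution and mean, and let $d(x,m)$ be the Bernoulli KL divergence. Let $\klinf(P,m)$ be the minimum of $\KL(P,Q)$ over $Q$ on $[0,1]$ with mean $m$.

\begin{fact}[\citealp{HT}]\label{fact:dual}
For every $P$ on $[0,1]$ and $m\in(0,1)$,
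\[
\klinf(P,m)=\max_{-1/(1-m)\le\lambda\le1/m}\E_P\log(1+\lambda(X-m)).
\]
\end{fact}

KL balls are weakly compact and $\KL(P,\cdot)$ is convex. Hence $m_\pm$ are attained and $\Delta(P,\cdot)$ is concave. Moreover,
\begin{equation}\label{eq:range}
1-e^{-r}\le\Delta(P,r)\le\sqrt{1-e^{-2r}}.
\end{equation}
For the first inequality, mix $P$ with the point masses at $0$ and $1$. For the second, Jensen's inequality shows that two laws in the ball have Hellinger affinity at least $e^{-r}$, which bounds their total variation distance. So $\Delta(P,\cdot)$ is an increasing bijection from $[0,\infty)$ to $[0,1)$.

If $0<\mu<1$, then $\klinf(P,\cdot)$ is convex and finite on $(0,1)$ and is at least $d(\mu,\cdot)$. For $r>0$ it follows that $0<m_-<\mu<m_+<1$ and $\klinf(P,m_\pm)=r$. The maximizers in Fact~\ref{fact:dual} at $m_-$ and $m_+$ have the form $\lambda_-$ and $-\lambda_+$ with $\lambda_\pm>0$. These bets stake the fractions $\beta_-=\lambda_-m_-$ and $\beta_+=\lambda_+(1-m_+)$ of the wealth.

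\subsection{Penalties and the betting CS}
\begin{definition}[Penalty]
A \emph{penalty} is a nondecreasing $f:[1,\infty)\to[4,\infty]$ with $f(1)<\infty$ that is constant on $[1,2f(1)]$. With $\psi(x)=\sqrt x\,e^{-x}$ and $\psi(\infty)=0$, its \emph{cost} is
\[
\I(f)=\int_{f(1)}^\infty\psi(f(t))\,\frac{dt}{t}.
\]
\end{definition}

The value $f(n)=\infty$ means that nothing is required at $n$. On writing $f=h^2/2$, the cost becomes a multiple of the integral in the Kolmogorov--Erd\H{o}s test \citep{Er}.

For $m\in(0,1)$ and $\beta\in[0,1]$, the two constant-fraction bets against $m$ have log-wealth
\[
\ell_t^-(m,\beta)=\sum_{i\le t}\log\Big(1-\beta+\beta\frac{X_i}{m}\Big),\qquad
\ell_t^+(m,\beta)=\sum_{i\le t}\log\Big(1-\beta+\beta\frac{1-X_i}{1-m}\Big).
\]

\begin{definition}[Betting CS]\label{def:cs}
Let $f$ be a penalty of finite cost and let $0\le\rho<\alpha$. For $j\ge0$, set $t_j=2^jf(1)$, $F_0=f(1)$, $F_{j+1}=\min\{f(t_{j+1}),F_j+1\}$, $K_j=\lceil10\sqrt{F_j}\rceil$, and
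\[
G_j=\{2^{-j}k^2/K_j^2:1\le k\le K_j\}\cup\{2^{-j}(1-k^2/K_j^2):1\le k<K_j\}.
\]
With $Z=2\sum_j|G_j|e^{-F_j}$, define the wealth
\[
W_t(m)=\frac1Z\sum_{j\ge0}\sum_{\beta\in G_j}e^{-F_j}\big(e^{\ell_t^-(m,\beta)}+e^{\ell_t^+(m,\beta)}\big).
\]
With probability $\rho$, decided by an initial coin flip, the CS quits and always reports $\{0\}$. Otherwise $C_t$ is the closure of $\{m\in(0,1):W_t(m)<1/(\alpha-\rho)\}$.
\end{definition}

The set is an interval because $W_t$ is convex. For $0<\mu<1$, the process $W_t(\mu)$ is a nonnegative martingale starting at one, so Ville's inequality gives level $1-\alpha$. For $\mu\in\{0,1\}$, coverage follows from $\limsup_{m\to\mu}W_t(m)\le1$.

The construction combines weights on geometric scales \citep{DR,How} with a discrete version of the arcsine prior of \citet{CO} on each scale. The case of practical interest is $\rho=0$. We allow $\rho>0$ because quitting lowers $\E T_w$, so any sharp lower bound must account for it.

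\section{Lower bounds on the effective width of any CS}\label{sec:lower}

\subsection{A bound for every distribution}
The first bound applies even to a CS designed for one known $P$.

\begin{proposition}\label{prop:instance}
Let $L>2$. Every level-$(1-\alpha)$ CS satisfies, for all $P$ and $n$,
\[
w_e(n,P)\ge\Big(1-\sqrt{\frac{2+\log L}{L}}-\frac2L\Big)\Delta\Big(P,\frac Ln\Big).
\]
\end{proposition}

\noindent\emph{Proof outline.} A short interval must exclude one of the two ends of the KL interval. We apply the three-distribution argument of \citet{Hoe}, after mixing the two extreme laws with $P$ to bound the likelihood ratios. See Appendix~\ref{app:instance}.\hfill\qedsymbol

\subsection{A necessary condition on the penalty}
A CS that serves many distributions and sample sizes at once must pay more.

\begin{theorem}\label{thm:converse}
There is a universal constant $A$ with the following property. Let $\alpha\le1/(2A)$ and let $f$ be a penalty. Suppose that a level-$(1-\alpha)$ CS satisfies
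\begin{equation}\label{eq:hyp}
w_e(n,P)\le\Delta\Big(P,\frac{(1-A\alpha)f(n)}{n}\Big)
\end{equation}
for all integers $n\ge f(n)$ and all Bernoulli $P$ with mean in $[2/5,3/5]$. Then
\[
\int_{\{t:\,t\ge Af(t)\}}\psi(f(t))\,\frac{dt}{t}\le A\alpha .
\]
If $f$ is also constant on $[1,Af(1)]$, then $\I(f)\le A\alpha$.
\end{theorem}

\begin{remark}
For tests of one null value, iterated-logarithm lower bounds go back to \citet{F}; see \citet{ARR} and \citet{O} for nonparametric versions. Comparisons with mixture tests appear in \citet{Po} and \citet{Le}. A bound on $T_w$ poses a further difficulty, since it does not say which means have been rejected. We handle this by averaging over the mean, as \citet{SW} did for a single width, and over the width as well.
\end{remark}

\noindent\emph{Proof outline.} Call $(t,m)$ \emph{premature} if $m$ has been rejected by time $t$ although $t\,d(\Xb_t,m)\le f(t)+O(1)$. Under \eqref{eq:hyp}, premature pairs fill a region of large expected area in the $(t,m)$ plane. Under the law with mean $m$, however, $m$ is rejected with probability at most $\alpha$, and a likelihood ratio martingale spends little time near a given level. Comparing the two estimates gives the result. See Appendix~\ref{app:converse}.\hfill\qedsymbol

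\section{Effective width of the betting CS}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\I(f)\le\alpha-\rho$, and consider the CS of Definition~\ref{def:cs}.
\begin{enumerate}
\item[(a)] For every $P$ on $[0,1]$ and every $n\ge3$ with $f(n)<\infty$,
\[
w_e(n,P)\le\Delta\Big(P,\frac{(1-\rho)f(n)+13}{n-2}\Big).
\]
When $n\ge f(n)$, this radius is at most $((1-\rho)f(n)+30)/n$.
\item[(b)] If $0<\mu<1$, $r>0$, $w=\Delta(P,r)$ and $\beta=\min\{\beta_-,\beta_+\}$, then
\[
\E_PT_w\le2+\frac{f(6f(1)/\beta^2)+11}{r}.
\]
\end{enumerate}
\end{theorem}

\noindent\emph{Proof outline.} The regret of the grid $G_j$ is controlled by the best log-wealth, so about $\sqrt{F_j}$ bets per scale suffice. This places $C_t$ inside an empirical KL interval. We then bound the length of that interval by a single random walk with drift $r$. Its steps are at most $2r+\log2$ for every $P$, so no support assumption is needed, and Wald's identity finishes the proof. See Appendix~\ref{app:upper}.\hfill\qedsymbol

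\medskip
Taking $\rho=\alpha/2$ shows that $(1-\alpha/2)f+30$ is achievable if $\I(f)\le\alpha/2$. Theorem~\ref{thm:converse} shows that $(1-A\alpha)f$ is achievable only if $\I(f)\le A\alpha$, apart from the initial stretch $t<Af(t)$. Adding a constant to $f$ changes its cost by a constant factor, so this is the announced characterization.

\begin{corollary}\label{cor:explicit}
For every $\alpha\in(0,1)$ there is a nonrandomized betting CS such that, for all $P$ and $n\ge3$,
\[
w_e(n,P)\le\Delta\Big(P,\frac{\Lambda_n+2\log\Lambda_n+17}{n-2}\Big),\qquad\Lambda_n=\log\frac{3+\log n}{\alpha}.
\]
\end{corollary}

\begin{remark}
Together with Proposition~\ref{prop:instance}, concavity and \eqref{eq:range}, this gives $w_e(n,P)\sim\Delta(P,L/n)$ uniformly in $P$ when $\alpha\to0$ and $\log\log n=o(L)$. For the same CS, part (b) replaces $\log n$ in $\Lambda_n$ by $\log(3/\beta^2)$. That the oracle bet governs the iterated logarithm was observed by \citet{O}.
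\end{remark}

\begin{corollary}\label{cor:horizon}
Let $b^*$ be the infimum of those $b>0$ for which some level-$(1-\alpha)$ CS has $w_e(n,P)\le\Delta(P,b/n)$ for all $P$ and all integers $n\in[b,N]$. There is a universal $A'$ such that, for $\alpha\le1/A'$ and $N\ge A'L$,
\[
(1-A'\alpha)\Gamma-A'\le b^*\le(1-\alpha/2)\Gamma+19,
\]
where $\Gamma=\Lambda+\frac12\log\Lambda$ and $\Lambda=\log(\log(N/L)/\alpha)$.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}.

\section{Discussion and extensions}\label{sec:disc}

\subsection{Limiting effective width}
The iterated logarithm is needed near every nondegenerate distribution, and its constant can be found exactly. The factor $1-\alpha$ below has a counterpart in the theorem of \citet{F} on tests.

\begin{theorem}\label{thm:limit}
Put $\gamma(P)=\limsup_n\sqrt{n/\log\log n}\;w_e(n,P)$.
\begin{enumerate}
\item[(a)] For each $0\le\rho<\alpha$, some betting CS has $\gamma(P)\le2\sigma\sqrt{2(1-\rho)}$ for all $P$.
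\item[(b)] Let $P$ have positive variance. Let $P_\theta$ be its exponential tilt with mean $\theta$, and let $\sigma_\theta^2$ be the variance of $P_\theta$. Every level-$(1-\alpha)$ CS has $\gamma(P_\theta)\ge2\sigma_\theta\sqrt{2(1-\alpha)}$ for Lebesgue almost every $\theta$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:limit}. The exceptional set cannot be dropped. Fix $P$ and bet $\lambda=(\mu-m)/4$ against each $m$. Whenever $t\ge64L/w^2$ and $|\Xb_t-\mu|\le w/4$, all $m$ with $|m-\mu|\ge w/2$ are rejected. This CS has $w_e(n,P)=O(n^{-1/2})$ at that one $P$.

\subsection{Fixed sample size}
The random walk of Appendix~\ref{app:upper} also sharpens the CI bound of \citet[Theorem~4.6]{SR}, which has radius $(1+9/\sigma^2)\log(3n^2/\alpha)/n$ and requires large $n$. Let $h=\log(2/\alpha)$. By \citet[Corollary~4.5]{Ma}, applied to $X$ and to $1-X$, the interval $C_n=[m_-(\Ph_n,h/n),m_+(\Ph_n,h/n)]$ is a level-$(1-\alpha)$ CI.

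\begin{proposition}\label{prop:ci}
For all $P$ and $n$, we have $\E|C_n|\le\Delta(P,h/n)$. If $\eta\in(0,1)$ and $r=(\sqrt h+\sqrt{10\log(1/\eta)})^2/n\le1$, then $|C_n|\le\Delta(P,r)$ with probability at least $1-\eta$.
\end{proposition}

The proof is in Appendix~\ref{app:ci}.

\section{Conclusion}
The length $\Delta$ of the KL interval is the right benchmark for effective width, and an integral test decides at which radii it can be attained uniformly. Betting attains all of them, up to an additive constant in the numerator and the constant in the factor $1-\Theta(\alpha)$. We have not optimized these constants, and Theorem~\ref{thm:limit} identifies the second one only to first order. We also do not claim that the error term in Proposition~\ref{prop:instance} is sharp.

\begin{thebibliography}{99}\small
\bibitem[Agrawal et~al.(2025)]{ARR} S.~Agrawal, A.~Ram and A.~Ramdas. On stopping times of power-one sequential tests: tight lower and upper bounds. arXiv:2504.19952.
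\bibitem[Agrawal and Ramdas(2026)]{AR} S.~Agrawal and A.~Ramdas. Cover meets Robbins while betting on bounded data. arXiv:2604.20172.
\bibitem[Cover and Ordentlich(1996)]{CO} T.~Cover and E.~Ordentlich. Universal portfolios with side information. \emph{IEEE Trans. Inf. Theory} 42.
\bibitem[Darling and Robbins(1967)]{DR} D.~Darling and H.~Robbins. Iterated logarithm inequalities. \emph{Proc. Natl. Acad. Sci.} 57.
\bibitem[Deep et~al.(2025)]{DBJ} V.~Deep, A.~Bassamboo and S.~Juneja. Asymptotic optimality theory of confidence intervals of the mean. arXiv:2501.19126.
\bibitem[Erd\H{o}s(1942)]{Er} P.~Erd\H{o}s. On the law of the iterated logarithm. \emph{Ann. Math.} 43.
\bibitem[Farrell(1964)]{F} R.~Farrell. Asymptotic behavior of expected sample size in certain one sided tests. \emph{Ann. Math. Statist.} 35.
\bibitem[Hoeffding(1960)]{Hoe} W.~Hoeffding. Lower bounds for the expected sample size and the average risk of a sequential procedure. \emph{Ann. Math. Statist.} 31.
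\bibitem[Honda and Takemura(2010)]{HT} J.~Honda and A.~Takemura. An asymptotically optimal bandit algorithm for bounded support models. \emph{COLT}.
\bibitem[Howard et~al.(2021)]{How} S.~Howard, A.~Ramdas, J.~McAuliffe and J.~Sekhon. Time-uniform, nonparametric, nonasymptotic confidence sequences. \emph{Ann. Statist.} 49.
\bibitem[Lerche(1986)]{Le} H.~R. Lerche. The shape of Bayes tests of power one. \emph{Ann. Statist.} 14.
\bibitem[Ming et~al.(2026a)]{Ma} J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang and I.~Waudby-Smith. Combining e-values using demi-supermartingales. arXiv:2603.10329.
\bibitem[Ming et~al.(2026b)]{Mb} J.~Ming, A.~Ramdas, Y.~Shen, R.~Wang and I.~Waudby-Smith. A triply efficient finite-sample confidence interval for bounded means. arXiv:2607.18661.
\bibitem[Orabona(2026)]{O} F.~Orabona. Optimal priors for betting tests with bounded payoffs: an exact expected-time characterization. arXiv:2610.25821.
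\bibitem[Orabona and Jun(2024)]{OJ} F.~Orabona and K.-S. Jun. Tight concentrations and confidence sequences from the regret of universal portfolio. \emph{IEEE Trans. Inf. Theory} 70.
\bibitem[Pollak(1978)]{Po} M.~Pollak. Optimality and almost optimality of mixture stopping rules. \emph{Ann. Statist.} 6.
\bibitem[Ram and Ramdas(2026)]{RR} A.~Ram and A.~Ramdas. An asymptotic law of the iterated logarithm for $\klinf$. arXiv:2602.05259.
\bibitem[Shekhar and Ramdas(2023)]{SR} S.~Shekhar and A.~Ramdas. On the near-optimality of betting confidence sets for bounded means. arXiv:2310.01547.
\bibitem[Stein and Wald(1947)]{SW} C.~Stein and A.~Wald. Sequential confidence intervals for the mean of a normal distribution with known variance. \emph{Ann. Math. Statist.} 18.
\bibitem[Waudby-Smith and Ramdas(2024)]{WSR} I.~Waudby-Smith and A.~Ramdas. Estimating means of bounded random variables by betting. \emph{J. R. Stat. Soc. B} 86.
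\end{thebibliography}

\appendix

\section{Additional background}

\begin{fact}[Wald's identities]\label{fact:wald}
Let $S_t$ be a random walk with i.i.d.\ integrable steps $Y_i$, and let $T$ be a stopping time with finite mean. Then $\E S_T=\E T\,\E Y_1$. If the steps are centered with finite variance, then $\E S_T^2=\E T\,\E Y_1^2$. In particular, if $\E Y_1>0$ and $Y_1\le B$, the first time that $S_t\ge H>0$ has mean at most $(H+B)/\E Y_1$.
\end{fact}

The last claim follows by truncating the passage time. We also use $\phi(y)=e^{-y}-1+y$, which satisfies
\begin{equation}\label{eq:phi}
y^2\le(2+B)\phi(y)\qquad\text{for }B\ge0\text{ and }y\le B.
\end{equation}
Indeed, $\phi(y)\ge y^2/2$ for $y\le0$. For $y\ge0$, the function $(2+y)\phi(y)-y^2=(2+y)e^{-y}-2+y$ is increasing and vanishes at zero.

Throughout, $\tau(m)=\inf\{t:m\notin C_t\}$ is the rejection time of $m$. Under any law with mean $m$, it is finite with probability at most $\alpha$.

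\section{Proofs of the lower bounds (Section~\ref{sec:lower})}

\subsection{Proof of Proposition~\ref{prop:instance}}\label{app:instance}
We may assume that the factor in the statement is positive. Then
\[
r=\big(L-\log2-\sqrt{L(2+\log L)}\big)/n>0 .
\]
Let $Q_\pm^*$ attain $m_\pm(P,r)$, and set $Q_\pm=(1-1/L)Q_\pm^*+P/L$. The means $\mu_\pm$ of $Q_\pm$ differ by $(1-1/L)\Delta(P,r)$. The functions $y_\pm=\log(dP/dQ_\pm)$ satisfy $y_\pm\le\log L$, $\E_Py_\pm\le r$ and $\E_Pe^{-y_\pm}\le1$. By \eqref{eq:phi}, $\E_Py_\pm^2\le(2+\log L)r$.

Suppose that $w<\mu_+-\mu_-$ and that $T=T_w$ has $\E_PT\le n$. Put $Y_\pm=\sum_{i\le T}y_\pm(X_i)$. A change of measure gives $\E_P[e^{-Y_\pm}\one\{\mu_\pm\notin C_T\}]\le\alpha$. Since $C_T$ misses one of $\mu_\pm$, we get $\E_Pe^{-\max Y_\pm}\le2\alpha$. Jensen's inequality then yields $\E_P\max Y_\pm\ge L-\log2$.

On the other hand, Fact~\ref{fact:wald} gives $Y_\pm\le rT+V_\pm$ with $\E V_\pm=0$ and $\E V_\pm^2\le(2+\log L)nr$. Therefore
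\[
\E_P\max Y_\pm\le nr+\tfrac12\E|V_+-V_-|\le nr+\sqrt{(2+\log L)nr}<L-\log2,
\]
a contradiction. Thus $w_e\ge(1-1/L)\Delta(P,r)$. Concavity gives $\Delta(P,r)\ge(nr/L)\Delta(P,L/n)$, and the claim follows.\hfill\qedsymbol

\subsection{Proof of Theorem~\ref{thm:converse}}\label{app:converse}
Write $\kappa=A\alpha\le1/2$. The letter $C$ denotes universal constants, none of which depends on $A$. In this proof $P_x$ is the Bernoulli law with mean $x$, so $\klinf(P_x,m)=d(x,m)$.

\paragraph{Step 1: Bernoulli KL intervals.}
Let $D(x,\cdot)$ be the inverse of $\Delta(P_x,\cdot)$, and put $a_\pm(x,w)=m_\pm(P_x,D(x,w))$. By \eqref{eq:range}, $w^2/2\le D(x,w)\le1$ for all $x$ and all $w\le1/2$. For $0<x<1$, the point $a=a_-$ is the unique solution of $d(x,a+w)=d(x,a)$, that is, of
\[
\int_0^1\frac{a+uw-x}{(a+uw)(1-a-uw)}\,du=0 .
\]
The left side is smooth and vanishes at $(a,w)=(x,0)$. There its derivative in $a$ is $1/(x(1-x))$, and its derivative in $w$ is half of that. By the implicit function theorem, $a_\pm$ and $D$ are smooth for $x\in[1/3,2/3]$ and small $w\ge0$, with
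\[
\partial_wa_\pm=\pm\tfrac12+O(w),\qquad D=\frac{w^2}{8x(1-x)}+O(w^3).
\]
So there are universal $\bar\delta\le1/20$ and $C_0$ such that, for $w\le2\bar\delta$,
\begin{align}
&D(x,w)\le w^2,\quad0.4\le\pm\partial_wa_\pm(x,w)\le0.6&&\text{for }x\in[\tfrac13,\tfrac23],\label{eq:geo1}\\
&D(x,w)\le D(\theta,w)+\partial_\theta D(\theta,w)(x-\theta)+C_0(x-\theta)^2&&\text{for }\theta\in[\tfrac25,\tfrac35],\ x\in[0,1].\label{eq:geo2}
\end{align}
For $x\notin[1/3,2/3]$, inequality \eqref{eq:geo2} uses $D\le1$ and $|x-\theta|\ge1/15$.

\paragraph{Step 2: Blocks and a weighted count.}
For $i\ge0$ put
\[
s_i=2^i,\qquad b_i=f(4s_i),\qquad\delta_i=\sqrt{b_i/s_i},\qquad p_i=\psi(b_i).
\]
Fix a finite set of indices with $\delta_i\le\bar\delta$. All sums over $i$ run over this set, and we drop the subscript when $i$ is fixed.

Let $\theta\in[2/5,3/5]$, $w\in[\delta,2\delta]$ and $D=D(\theta,w)\in[\delta^2/2,4\delta^2]$. The integer $n=\lfloor(1-\kappa)b/D\rfloor+1$ lies in $[b,4s]$, so $f(n)\le b\le n$. Also $(1-\kappa)f(n)/n<D$. Hence \eqref{eq:hyp} gives $w_e(n,P_\theta)<w$, and so
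\begin{equation}\label{eq:ET}
D\,\E_\theta T_w\le(1-\kappa)b+1 .
\end{equation}

Set $H=2C_0+522(1+C_0/2)$. For $m\in[0.3,0.7]$, define the events
\[
\Ev_{i,t}(m)=\big\{t\ge s_i/8,\ \ 0.4\delta_i\le|\Xb_t-m|\le1.2\delta_i,\ \ t\,d(\Xb_t,m)\le b_i+H\big\}.
\]
By Pinsker's inequality, $\Ev_{i,t}(m)$ forces $t\le Cs_i$. The likelihood ratio of $P_\theta$ to $P_m$ is
\[
\mathrm{LR}_t(\theta,m)=\prod_{k\le t}\Big(1+\frac{(\theta-m)(X_k-m)}{m(1-m)}\Big)=e^{t\,d(\Xb_t,m)-t\,d(\Xb_t,\theta)}.
\]
Define positive $P_m$-martingales and a weighted count of premature pairs by
\[
M_t^{i,\pm}=\frac{p_i}{\delta_i}\int_{\delta_i/4}^{2\delta_i}\mathrm{LR}_t(m\pm u,m)\,du,\qquad
U(m)=\E_m\sum_{i,\pm}\ \sum_{t\ge\tau(m)}\delta_i^2M_t^{i,\pm}\one_{\Ev_{i,t}(m)} .
\]

\paragraph{Step 3: The count is large on average.}
A change of measure and Tonelli's theorem give
\begin{equation}\label{eq:area}
\int_{0.3}^{0.7}U(m)\,dm\ge\sum_ip_i\delta_i\int_{2/5}^{3/5}\E_\theta\,\mathcal A_i(\theta)\,d\theta ,
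\end{equation}
where
\[
\mathcal A_i(\theta)=\sum_t\mathrm{Leb}\big\{m:\ \delta_i/4\le|m-\theta|\le2\delta_i,\ \tau(m)\le t,\ \Ev_{i,t}(m)\text{ occurs}\big\}.
\]
Fix $i$ and $\theta$. Call a pair $(t,w)$ with $w\in[\delta,2\delta]$ \emph{good} if
\[
t\ge\max\{T_w,s/8\},\qquad|\Xb_t-\theta|\le\delta/8,\qquad tD(\Xb_t,w)\le b+H .
\]
For a good pair, \eqref{eq:geo1} shows that both points $m=a_\pm(\Xb_t,w)$ satisfy $\Ev_{i,t}(m)$ and $\delta/4\le|m-\theta|\le2\delta$. These points are $w$ apart. So one of them has $\tau(m)\le t$, except possibly when $w=\min_{k\le t}|C_k|$. As $w$ grows, they move away from $\Xb_t$ in opposite directions with speed at least $0.4$. If $n_w$ denotes the number of $t$ for which $(t,w)$ is good, it follows that
\begin{equation}\label{eq:slice}
\mathcal A_i(\theta)\ge0.4\int_\delta^{2\delta}n_w\,dw .
\end{equation}

To bound $\E_\theta n_w$, let $\nu$ be the first integer $t\ge s/4$ with $tD(\Xb_t,w)>b+H$. This stopping time is bounded, since $D(\cdot,w)\ge w^2/2$. Multiply \eqref{eq:geo2} at $x=\Xb_\nu$ by $\nu$ and take expectations. By Fact~\ref{fact:wald}, the linear term vanishes and $\E_\theta[\nu(\Xb_\nu-\theta)^2]\le\E_\theta\nu/s$. Since $1/s=\delta^2/b\le2D/b$, we obtain
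\[
b+H\le D\,\E_\theta\nu\,(1+2C_0/b).
\]
As $b\ge4$, the choice of $H$ gives $D\,\E_\theta\nu\ge b+522$.

Because $\nu\ge s/4$, the interval $[\max\{T_w,s/8\},\nu)$ contains at least $(\nu-T_w)/2-1$ integers. Each of them with $|\Xb_t-\theta|\le\delta/8$ is good. For $t\ge s/4$ this is the definition of $\nu$, and for $t<s/4$ it follows from $tD(\Xb_t,w)\le s\delta^2=b$. By Hoeffding's inequality, the expected number of $t$ with $|\Xb_t-\theta|>\delta/8$ is at most $\sum_t2e^{-t\delta^2/32}\le64/\delta^2$. Using \eqref{eq:ET} and $D\le4\delta^2$,
\[
\E_\theta n_w\ge\frac{521+\kappa b}{2D}-\frac{65}{\delta^2}\ge\frac{1+\kappa b}{8\delta^2}.
\]
Together with \eqref{eq:area} and \eqref{eq:slice}, this proves
\begin{equation}\label{eq:big}
\int_{0.3}^{0.7}U(m)\,dm\ge\frac1{100}\sum_ip_i(1+\kappa b_i).
\end{equation}

\paragraph{Step 4: The count is small for each $m$.}
Fix $m$ and one martingale $M=M^{i,\pm}$. On $\Ev_{i,t}(m)$, Pinsker's inequality gives $\mathrm{LR}_t(\theta,m)\le e^{b+H}e^{-2t(\Xb_t-\theta)^2}$. Hence, on this event,
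\[
M_t\le\frac p\delta\,e^{b+H}\sqrt{\frac\pi{2t}}\le B:=2\sqrt\pi\,e^H .
\]
We can write $M_{t+1}=M_t(1+\lambda_t(X_{t+1}-m))$. Here $\lambda_t$ is a weighted average of the numbers $\pm u/(m(1-m))$, all of one sign, so $\delta\le|\lambda_t|\le10\delta$. In particular $M_{t+1}\le2M_t$.

Let $\Phi(y)=y\log(2eB/y)$ for $0<y\le2B$, and $\Phi(y)=2B$ for larger $y$. This function is nonnegative, nondecreasing and concave, with $\Phi''(y)=-1/y$ on $(0,2B)$. Taylor's formula and $m(1-m)\ge0.21$ give
\[
\E_m[\Phi(M_{t+1})\mid\mathcal F_t]\le\Phi(M_t)-\tfrac1{20}\delta^2M_t\one\{M_t\le B\}.
\]
Thus, for any stopping time $\zeta$, on $\{\zeta<\infty\}$,
\begin{equation}\label{eq:green}
\E_m\Big[\sum_{t\ge\zeta}\delta^2M_t\one_{\Ev_{i,t}(m)}\ \Big|\ \mathcal F_\zeta\Big]\le20\,\Phi(M_\zeta).
\end{equation}

Take $\zeta$ to be the first $t\ge\tau(m)$ at which some $\Ev_{k,t}(m)$ occurs, and let $k$ be the least such index. Then $\Prob_m(\zeta<\infty)\le\alpha$, and no term of $U(m)$ arises before $\zeta$. On $\{\zeta<\infty\}$ we have $s_k/8\le\zeta\le Cs_k$, so blocks $i<k-C$ are over and contribute nothing. For $i\ge k$, use $1+x\le e^x$, $\zeta|\Xb_\zeta-m|\le Cs_k\delta_k$ and $b_k\le b_i$ to get
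\[
M_\zeta^{i,\pm}\le2p_i\exp(C\delta_i\delta_ks_k)\le2p_ie^{\eta_ib_i},\qquad\eta_i=C2^{-(i-k)/2}.
\]
The indices that can contribute fall into three groups.
\begin{itemize}
\item A bounded number have $i<k$ or $\eta_i>1/4$. For these, $\Phi\le2B$.
\item If $\eta_i\le1/4$ and $\eta_ib_i\le1$, then $\Phi(M_\zeta^{i,\pm})\le\Phi(2ep_i)\le Cp_ib_i$.
\item If $\eta_i\le1/4$ and $\eta_ib_i>1$, then $M_\zeta^{i,\pm}\le2\sqrt{b_i}e^{-3b_i/4}$. Since $\Phi(y)\le C\sqrt y$, we get $\Phi(M_\zeta^{i,\pm})\le C/b_i\le C\eta_i$.
\end{itemize}
The $\eta_i$ have a bounded sum, so \eqref{eq:green} yields
\begin{equation}\label{eq:small}
U(m)\le C\alpha\Big(1+\sum_ip_ib_i\Big).
\end{equation}

\paragraph{Step 5: Conclusion.}
By \eqref{eq:big} and \eqref{eq:small}, there is a universal $C_1$ with
\[
\sum_ip_i+A\alpha\sum_ip_ib_i\le C_1\alpha+C_1\alpha\sum_ip_ib_i .
\]
If $A\ge C_1$, then $\sum_ip_i\le C_1\alpha$. The finite index set was arbitrary, so this holds for the sum over all $i$ with $\delta_i\le\bar\delta$.

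Let $A_1=8/\bar\delta^2$. If $t\in[4s_i,8s_i)$ and $t\ge A_1f(t)$, then $\delta_i\le\bar\delta$ and $\psi(f(t))\le p_i$. Hence
\[
J:=\int_{\{t\ge A_1f(t)\}}\psi(f(t))\,\frac{dt}t\le C_1\alpha .
\]
Outside this set, $f(t)\ge\max\{f(1),t/A_1\}$, so $\I(f)\le J+(1+\log A_1)\psi(f(1))$. If $f$ is constant on $[1,2A_1f(1)]$, then $\psi(f(1))\log2\le J$. Both claims follow for a large enough universal $A$.\hfill\qedsymbol

\section{Proofs of the upper bounds (Section~\ref{sec:upper})}\label{app:upper}

Let $i(t)$ be the least $i\ge0$ with $t\le t_i$. The sequence $(F_j)$ is nondecreasing, with $F_j\le f(t_j)$ and $F_{j+1}\le F_j+1$.

\begin{lemma}\label{lem:path}
Suppose that $\I(f)\le\alpha-\rho$ and $W_t(m)<1/(\alpha-\rho)$. Then
\begin{enumerate}
\item[(a)] $t\,\klinf(\Ph_t,m)\le F_{i(t)}+10$;
\item[(b)] $\ell_t^\pm(m,\beta)\le F_j+10$ whenever $2^{-j}\le\beta\le1$.
\end{enumerate}
\end{lemma}

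\begin{proof}
We have $F_j=\min_{k\le j}(f(t_k)+j-k)$, and $\psi(x+1)\le\psi(x)/2$ for $x\ge4$. Since also $f(t_0)=f(t_1)$,
\[
\sum_j\psi(F_j)\le2\sum_{k\ge0}\psi(f(t_k))\le4\sum_{k\ge1}\psi(f(t_k))\le\frac{4\,\I(f)}{\log2}.
\]
As $|G_j|\le21\sqrt{F_j}$, this gives $Z\le e^6(\alpha-\rho)$. Therefore
\begin{equation}\label{eq:grid}
\ell_t^\pm(m,\beta)\le F_j+6\qquad\text{for all }\beta\in G_j .
\end{equation}

By symmetry it suffices to treat the concave function $\ell(\beta)=\ell_t^-(m,\beta)$. Let $\hat\beta$ be a maximizer and let $\ell^*=\ell(\hat\beta)$. We may assume that $\ell^*>0$. Put $z_k=1/(1-\hat\beta+\hat\beta X_k/m)$. If $\hat\beta<1$, then $z_k\le1/(1-\hat\beta)$, and the first-order condition reads $\sum_kz_k=t$.

We first show that, for $0\le s<1$,
\begin{equation}\label{eq:loss}
\ell^*-\ell((1-s)\hat\beta)\le\ell^*\min\Big\{s,\ \frac{s^2}{(1-s)(1-\hat\beta)}\Big\},
\end{equation}
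where the second bound is omitted if $\hat\beta=1$. The first bound is concavity. For the second, let $\chi(z)=z-1-\log z$. The left side equals $\sum_k\chi(1+s(z_k-1))$, while $\ell^*=\sum_k\chi(z_k)$. Now apply
\[
\frac{(z-1)^2}{2\max\{z,1\}}\le\chi(z)\le\frac{(z-1)^2}{2\min\{z,1\}}.
\]

\emph{Case 1: $2^{-j-1}<\hat\beta\le2^{-j}$.} Write $\hat\beta=2^{-j}(1-y^2)$ with $0\le y<1/\sqrt2$. Put $K=K_j\ge20$ and $y'=\lceil Ky\rceil/K<0.76$. The point $\beta=2^{-j}(1-y'^2)\in G_j$ equals $(1-s)\hat\beta$, where $s\le4y/K+2/K^2$ and $1-s\ge0.42$. If $y\le1/K$, then $s\le6/K^2$. Otherwise $s\le6y/K$, and $1-\hat\beta\ge y^2$. In both situations the minimum in \eqref{eq:loss} is at most $100/K^2\le1/F_j$. So $(1-1/F_j)\ell^*\le F_j+6$ by \eqref{eq:grid}, which implies $\ell^*\le F_j+10$.

\emph{Case 2: $\hat\beta\le2^{-i-1}$, where $i=i(t)$.} Write $\hat\beta=2^{-i}y^2$. Put $K=K_i$, $y'=\lceil Ky\rceil/K<0.76$ and $\beta=2^{-i}y'^2\in G_i$. The numbers $\pi_k=(1-\hat\beta)z_k\in[0,1]$ sum to $t(1-\hat\beta)$, so concavity of the logarithm gives
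\[
\ell(\beta)-\ell^*=\sum_k\log\Big(\pi_k\frac{1-\beta}{1-\hat\beta}+(1-\pi_k)\frac{\beta}{\hat\beta}\Big)\ge-t\,d(\hat\beta,\beta).
\]
Since $t\le2^iF_i$,
\[
t\,d(\hat\beta,\beta)\le\frac{t(\beta-\hat\beta)^2}{\beta(1-\beta)}\le\frac{4\cdot2^{-i}t}{0.42K^2}\le1 .
\]
Hence $\ell^*\le F_i+7$.

Either Case 2 applies, or Case 1 applies with $j\le i(t)$. With Fact~\ref{fact:dual}, this proves (a). For (b), use Case 1 if $\hat\beta\ge2^{-j}$. Otherwise concavity gives $\ell(\beta)\le\ell(2^{-j})$, and $2^{-j}\in G_j$.
\end{proof}

\begin{lemma}\label{lem:walk}
For every $P$ and $r>0$, there are $c>0$ and a function $g\le2r+\log2$ with $\E_Pg=r$ and $\E_Pe^{-g}\le1$ such that the walk $S_t=\sum_{k\le t}g(X_k)$ satisfies, almost surely,
\[
\Delta(\Ph_t,h/t)\le\Delta(P,r)+\frac{h-S_t}{ct}\qquad\text{for all }t\ge1\text{ and }h>0 .
\]
\end{lemma}

\begin{proof}
If $\mu\in\{0,1\}$, then $\Ph_t=P$ and $\Delta(P,r)=1-e^{-r}$, so we may take $g\equiv r$ and $c=e^r$. Otherwise, put $\Delta=\Delta(P,r)$ and
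\[
u(x)=\lambda_-(x-m_-),\qquad v(x)=\lambda_+(m_+-x),\qquad\frac1c=\frac1{\lambda_-}+\frac1{\lambda_+},
\]
\[
g=\frac c{\lambda_-}\log(1+u)+\frac c{\lambda_+}\log(1+v).
\]
Both logarithms have mean $r$, so $g$ does too. The function $s\mapsto\E\log(1+su)$ on $[0,1]$ is maximized at $s=1$, so $\E[1/(1+u)]\le1$. The same holds for $v$, and convexity gives $\E e^{-g}\le1$. Next, $1/c\ge m_-+1-m_+=1-\Delta$. By concavity and \eqref{eq:range},
\[
g\le\log(1+c\Delta)\le-\log(1-\Delta)\le2r+\log2 .
\]

Let $S_t^-$ and $S_t^+$ be the walks with steps $\log(1+u)$ and $\log(1+v)$. Put $a=1/\lambda_--m_-\ge0$, so that $1+u(x)=(x+a)/(m_-+a)$. For every $m\in(0,1)$,
\begin{equation}\label{eq:shift}
S_t^-=\ell_t^-\Big(m,\frac m{m+a}\Big)+t\log\big(1+\lambda_-(m-m_-)\big).
\end{equation}
Suppose that $t\,\klinf(\Ph_t,\cdot)\le h$ at both $m$ and $m'$ in $(0,1)$. Then \eqref{eq:shift} and its mirror image give
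\begin{equation}\label{eq:two}
S_t^-\le h+t\lambda_-(m-m_-),\qquad S_t^+\le h+t\lambda_+(m_+-m').
\end{equation}
Averaging with weights $c/\lambda_-$ and $c/\lambda_+$ yields $S_t\le h+ct(\Delta-(m'-m))$. Take the supremum over $m$ and $m'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Part (a).} Let $r=((1-\rho)f(n)+13)/(n-2)$ and $w=\Delta(P,r)$. We have $F_{i(n)}\le f(n)+1$, and $i(t)\le i(n)+\lceil\log_2(t/n)\rceil$ for $t>n$. Hence, for every $t$,
\[
F_{i(t)}+10\le f(n)+11+t/n .
\]
Let $T$ be the first $t$ with $S_t-t/n\ge f(n)+11$. If the CS has not quit, Lemmas~\ref{lem:path}(a) and~\ref{lem:walk} give $|C_T|\le w$. By Fact~\ref{fact:wald},
\[
\E T_w\le\rho+(1-\rho)\,\frac{f(n)+11+\log2+2r}{r-1/n}.
\]
The right side is at most $n$, because
\[
(n-\rho)(r-1/n)\ge(1-\rho)f(n)+12+(2-\rho)r\ge(1-\rho)(f(n)+11+\log2+2r).
\]
Finally, if $n\ge f(n)\ge4$, then $2r\le2(n+13)/(n-2)\le17$, so $nr\le(1-\rho)f(n)+30$.

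\paragraph{Part (b).} Let $j=\lceil\log_2(3/\beta^2)\rceil$ and $h=F_j+10\le f(6f(1)/\beta^2)+10$. We claim that the first inequality of \eqref{eq:two} holds for every $m$ with $W_t(m)<1/(\alpha-\rho)$.

Put $\tilde m=\max\{m,\beta_-m_-/3\}$ and $\tilde\beta=\tilde m/(\tilde m+a)$, so that $\tilde\beta\ge\beta_-^2/3\ge2^{-j}$. Monotonicity in $m$ and Lemma~\ref{lem:path}(b) give $\ell_t^-(\tilde m,\tilde\beta)\le\ell_t^-(m,\tilde\beta)\le h$. Now apply \eqref{eq:shift} at $\tilde m$. If $\tilde m=m$, the claim is immediate. Otherwise it follows from
\[
\log\big(1+\lambda_-(\tilde m-m_-)\big)=\log(1-\beta_-+\beta_-^2/3)\le-\beta_-\le\lambda_-(m-m_-).
\]
The second inequality of \eqref{eq:two} is symmetric. Averaging as before shows that $|C_t|\le w$ once $S_t\ge h$. Fact~\ref{fact:wald} gives $\E T_w\le(h+\log2+2r)/r$.\hfill\qedsymbol

\subsection{Proofs of Corollaries~\ref{cor:explicit} and~\ref{cor:horizon}}\label{app:cor}

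\paragraph{Corollary~\ref{cor:explicit}.} Let $q(x)=x+2\log x+4$ and $f_1=q(\log(3/\alpha))$. Define
\[
f(t)=q(x(t)),\qquad x(t)=\log\frac{3+\log_+(t/(2f_1))}{\alpha}\ge1 .
\]
Since $q(x)\le5x$, we have $\psi(q(x))\le\sqrt5\,e^{-4}x^{-3/2}e^{-x}$. For $t>2f_1$, we have $dt/t=\alpha e^xdx$. Therefore
\[
\I(f)\le\sqrt5\,e^{-4}\alpha\Big(\frac{\log2}3+\int_1^\infty x^{-3/2}dx\Big)<\alpha .
\]
Apply Theorem~\ref{thm:upper}(a) with $\rho=0$, noting that $x(n)\le\Lambda_n$.\hfill\qedsymbol

\paragraph{Corollary~\ref{cor:horizon}.} For $4\le F\le N/2$, let $f_F$ equal $F$ on $[1,N]$ and $\infty$ beyond. Its cost is $\psi(F)\log(N/F)$. Since $\Lambda\le L(1+\log\log(N/L))$, we may take $A'$ so large that $\Gamma+2\le\min\{\sqrt{NL},N/A\}$.

For the upper bound take $F=\Gamma+2$, whose cost is at most $e^{-2}\alpha\sqrt{F/\Lambda}\le\alpha/2$. Theorem~\ref{thm:upper}(a) with $\rho=\alpha/2$ gives radius $b'/(n-2)$, where $b'=(1-\alpha/2)F+13$. For $n\ge b'$ this is at most $(b'+4)/n$.

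For the lower bound, let $b$ be achievable and put $F=\max\{4,b/(1-A\alpha)\}$. If $F<\Gamma$, then Theorem~\ref{thm:converse} applies to $f_F$ and gives $\psi(F)\log(N/L)\le2A\alpha$. That is,
\[
F-\tfrac12\log F\ge\Lambda-\log(2A).
\]
For small $\alpha$ this implies $F\ge\Lambda/2$, and then $F\ge\Gamma-C>4$ for a universal $C$. So in all cases $b\ge(1-A\alpha)(\Gamma-C)$.\hfill\qedsymbol

\section{Proofs for Section~\ref{sec:disc}}

\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

\paragraph{Part (a).} If $\sigma>0$, the bet $\lambda=(\mu-m)/\sigma^2$ in Fact~\ref{fact:dual} gives $\klinf(P,m)\ge(1+o(1))(\mu-m)^2/(2\sigma^2)$ as $m\to\mu$. Hence $\Delta(P,r)\le(2\sigma+o(1))\sqrt{2r}$ as $r\to0$. The same holds if $\sigma=0$, where $\Delta(P,r)=1-e^{-r}$. Apply Theorem~\ref{thm:upper}(a) to the penalty of Appendix~\ref{app:cor}, with $\alpha-\rho$ in place of $\alpha$. It satisfies $f(n)\sim\log\log n$.

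\paragraph{Part (b).} Let $w_k=e^{-k}$, and suppose that the claim fails on a set of positive measure. Then there are $\epsilon\in(0,1/4)$ and a set $\Theta$ of positive measure, contained in a compact parameter interval, such that for all $\theta\in\Theta$ and all $k\ge k_0$,
\[
\E_\theta T_{w_k}\le(1-\alpha)(1-\epsilon)n_k,\qquad n_k=8\sigma_\theta^2(1-4\epsilon)w_k^{-2}\log k .
\]
Put $\theta_\pm=\theta\pm(1+\epsilon)w_k/2$. An interval of width $w_k$ misses one of these two points, so Markov's inequality gives
\begin{equation}\label{eq:markov}
\Prob_\theta\big(\min\nolimits_\pm\tau(\theta_\pm)\le n_k\big)\ge\alpha+(1-\alpha)\epsilon .
\end{equation}
We split this event at time $n_k'=w_k^{-2}/\log k$.

\emph{Early rejections.} If $\min_\pm\tau(\theta_\pm)\le n_k'$, then either $\theta$ has been rejected, or an endpoint $V$ of $\bigcap_{t\le n_k'}C_t$ lies within $w_k$ of $\theta$. The first event has probability at most $\alpha$. For the second, put $\xi=(\log k)^{-1/4}$ and divide the compact interval into $O(\xi/w_k)$ cells of length at most $w_k/\xi$. By Pinsker's inequality, the laws of the first $n_k'$ observations within one cell differ by $O(\xi)$ in total variation. Replacing them by one of these laws shows that $\int\Prob_\theta(|V-\theta|\le w_k)\,d\theta=O(w_k)$ on each cell. The total is $O(\xi)$. So early rejections contribute at most $\alpha\,\mathrm{Leb}(\Theta)+o(1)$ to the integral of \eqref{eq:markov} over $\Theta$.

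\emph{Late rejections.} Let $m$ be one of $\theta_\pm$. Uniformly on $\Theta$, we have $\KL(P_\theta,P_m)\sim(\theta-m)^2/(2\sigma_\theta^2)$. So for large $k$, the log-likelihood ratio of $P_\theta$ to $P_m$ at time $\lfloor n_k\rfloor$ has $P_\theta$-mean at most $(1-2\epsilon)\log k$ and variance $O(\log k)$. Chebyshev's inequality and a change of measure give
\[
\Prob_\theta(n_k'<\tau(m)\le n_k)\le k^{1-\epsilon}\,\Prob_m\big(n_k'<\tau(m)\le2w_k^{-2}\log k\big)+o(1).
\]
For $k\in[J,2J]$, each time lies in $O(\log\log J)$ of the windows on the right. Integrate over $\Theta$, change variables from $\theta$ to $m$, and average over these $k$. The result is $O(J^{-\epsilon}\log\log J)+o(1)=o(1)$.

The two bounds contradict \eqref{eq:markov} as $J\to\infty$.\hfill\qedsymbol

\subsection{Proof of Proposition~\ref{prop:ci}}\label{app:ci}
We have $|C_n|=\Delta(\Ph_n,h/n)$. Taking expectations in Lemma~\ref{lem:walk} with $r=h/n$ proves the first claim.

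For the second, use the lemma with the stated $r\le1$, so that $g\le3$ and $\E\phi(g)\le r$. For $s\in[0,1]$ and $y\le3$, we have $\phi(sy)\le\frac52s^2\phi(y)$. This follows from the power series when $y\le0$, and from $\phi(sy)\le s^2y^2/2$ and \eqref{eq:phi} when $y\ge0$. Hence $\E e^{-sg}\le\exp(-sr+\frac52s^2r)$. Chernoff's bound with $s=(nr-h)/(5nr)$ gives
\[
\Prob(S_n<h)\le\exp\Big(-\frac{(nr-h)^2}{10nr}\Big)\le\exp\Big(-\frac{(\sqrt{nr}-\sqrt h)^2}{10}\Big)=\eta .
\]
On the complementary event, Lemma~\ref{lem:walk} gives $|C_n|\le\Delta(P,r)$.\hfill\qedsymbol

\end{document}
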